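\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, mathtools, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
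\newcommand{\GG}{\mathbb{G}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\begin{abstract}
Schmidt and van Santen described, up to conjugation, the Zariski closure of a set of torsion points of a connected algebraic group. We extend their theorem to all algebraic groups and to tuples that generate finite subgroups. We also bound the number of special subvarieties that occur by an explicit power of the degree. The exponent is optimal whenever the anti-affine part of the group contains no non-trivial torus, for instance for all affine groups. Finally, we prove a Mordell-Lang plus Bogomolov theorem for tuples. It rests on a version of Breuillard's height gap theorem relative to a group of finite rank.
\end{abstract}

\title[Manin-Mumford for finite subgroups]{On the Manin-Mumford Theorem for finite subgroups of algebraic groups}
\author{Claude}
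\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and topological terms refer to the Zariski topology. Algebraic groups are assumed neither connected nor affine.

A \emph{torsion coset} of a commutative algebraic group is a translate, by a torsion point, of a connected closed subgroup with dense torsion. The Manin-Mumford conjecture, proved by Raynaud \cite{Ray83} for abelian varieties, has the following general commutative form.

\begin{theorem}[{Hindry, \cite[Th\'eor\`eme~2]{Hin88}}]\label{Thm.Hindry}
The closure of any set of torsion points of a connected commutative algebraic group is a finite union of torsion cosets.
\end{theorem}

Schmidt and van Santen removed the commutativity assumption \cite[Theorem~A]{SvS23}. If $G$ is connected and the torsion points of $X\subseteq G$ are dense in $X$, then the closure of the set of conjugates of $X$ is the closure of the set of conjugates of finitely many torsion cosets of commutative subgroups.

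A torsion point generates a finite cyclic subgroup. We are interested in all finite subgroups. Call $x=(x_1,\dots,x_n)\in G^n$ a \emph{torsion tuple} if $x_1,\dots,x_n$ generate a finite group. For $X\subseteq G^n$ we write $X_\tor$ for the set of torsion tuples in $X$, and $C(X)$ for the union of the orbits of the points of $X$ under simultaneous conjugation by the identity component $G^\circ$. For non-commutative $G$, being a torsion tuple is in general much stronger than being a torsion point of the group $G^n$, so the question is not answered by applying \cite{SvS23} to $G^n$.

\begin{definition}\label{Def.special}
A \emph{special pair} $(S,t)$ consists of a torsion tuple $t\in G^n$ and a connected closed subgroup $S\subseteq D^n$ with dense torsion, where $D\subseteq G$ is a connected commutative closed subgroup normalized by $t_1,\dots,t_n$. The irreducible variety $\overline{C(St)}$ is then called \emph{special}.
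\end{definition}

\begin{maintheorem}\label{Main.A}
Let $G$ be an algebraic group, $n\geq1$ and $X\subseteq G^n$ a subset.
\begin{enumerate}[leftmargin=*]
\item If $X_\tor$ is dense in $X$, then $\overline{C(X)}$ is a finite union of special subvarieties.
\item If $X$ is irreducible and locally closed, then $X_\tor$ is dense in $X$ if and only if $\overline{C(X)}$ is special.
\item If $n=1$, every special subvariety comes from a special pair $(S,t)$ in which $t$ commutes with $S$.
\end{enumerate}
\end{maintheorem}

For connected $G$ and $n=1$, parts (1) and (3) give \cite[Theorem~A]{SvS23}. Part (3) fails for $n\geq2$.

\begin{example}
Let $G=\SL_2(\kk)$ and $X=\{(a,b)\in G^2\mid \tr a=\tr b=0\}$. This variety is irreducible of dimension $4$. Let $T$ be the diagonal torus and $w=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$. A dimension count gives $X=\overline{C(\{w\}\times Tw)}$, so $X$ is special. If $t$ centralizes $D$ in Definition~\ref{Def.special}, then the commutator $[a,b]$ is constant on $St$. No such pair defines $X$, because $\tr[a,b]=(\tr ab)^2-2$ is not constant on $X$.
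\end{example}

Our second result says how many special subvarieties are needed. No bound is given in \cite{SvS23}. Fix a locally closed embedding of $G^n$ in a projective space. A closed subset of $G^n$ is \emph{defined in degree $\delta$} if it is cut out by forms of degree at most $\delta$. Let $G_\ant$ be the largest anti-affine subgroup of $G$, and let $T\subseteq G$ be a maximal torus.

\begin{maintheorem}\label{Main.B}
There is $c>0$, depending only on $G$, $n$ and the embedding, such that the following holds for all integers $\delta\geq1$.
\begin{enumerate}[leftmargin=*]
\item If $X=C(X)\subseteq G^n$ is closed and defined in degree $\delta$, then there are special pairs $(S_i,t_i)$ with
\[
X_\tor=\bigcup_{i=1}^r C\big((S_i)_\tor\, t_i\big),\qquad r\leq c\,\delta^{\,n(\dim G_\ant+\dim T)}.
\]
In particular $\overline{X_\tor}$ is a union of $r$ special subvarieties.
\item For some such $X$, the set $\overline{X_\tor}$ has at least $c^{-1}\delta^{\,n\dim(G_\ant T)}$ irreducible components.
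\end{enumerate}
\end{maintheorem}

The two exponents agree exactly when $G_\ant$ contains no non-trivial torus. This covers all affine groups, where the exponent is $n\cdot\operatorname{rank}G$, and all products of an affine group with a vector extension of an abelian variety. In the remaining case the exponents differ by $n\dim(G_\ant\cap T)$, and we have not determined the true one.

For commutative groups over number fields, Hrushovski \cite{Hru01} obtained a bound that is polynomial in the degree, with a much larger exponent. The optimal exponent is due to Mart\'inez for tori \cite{Mar19}, following work of Amoroso and Viada \cite{AV09}, and to Galateau and Mart\'inez for abelian varieties over number fields \cite{GM17}. Theorem~\ref{Main.B} contains both of these bounds on the number of cosets, without their explicit constants. Han, Luo and Yu \cite{HLY26} recently gave bounds for semi-abelian varieties that are uniform in the group. Our constants depend on $G$, and our concern is the growth in $\delta$.

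\smallskip
For the last result let $\kk=\Qbar$. As in \cite[Theorems~B and~C]{SvS23} one has to divide by the unipotent radical, so we assume that it is trivial. Then $\hat S=G_\ant T$ is semi-abelian. Let $\Lambda\subseteq\hat S$ be a subgroup of finite rank, which we enlarge so that it is stable under the Weyl group and under extraction of roots. In \S\ref{Sect.heights} we define a height $\hat h_\Lambda(x)$ of $x\in G^n$. It measures how far the semisimple parts of the words in $x$ are from $\Lambda$, relative to the length of the words.

\begin{maintheorem}\label{Main.C}
Let $G$ be an algebraic group over $\Qbar$ with trivial unipotent radical, and let $X=C(X)\subseteq G^n$ be closed. There are $\epsilon>0$ and finitely many subsets $S_it_i\subseteq X$ such that
\[
x\in X,\ \ \hat h_\Lambda(x)<\epsilon\quad\Longrightarrow\quad \overline{C(x)}\ \text{meets some}\ S_it_i .
\]
Here $D_i\subseteq\hat S$ and $S_i\subseteq D_i^n$ are connected closed subgroups, the tuple $t_i$ normalizes $D_i$ and generates a finite group modulo $D_i$, and $\hat h_\Lambda(t_i)=0$. If $\Lambda=\hat S_\tor$, the pairs $(S_i,t_i)$ are special.
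\end{maintheorem}

The case of connected $G$, $n=1$ and $\Lambda=\hat S_\tor$ gives the Bogomolov-type theorem \cite[Theorem~C]{SvS23}.

\smallskip
All three proofs begin with Jordan's theorem. It shows that finitely many cosets of commutative groups meet all conjugacy classes of torsion tuples. This replaces the quotients and stratifications of \cite{SvS23}, and Theorem~\ref{Main.A} follows quickly. For Theorem~\ref{Main.B} we must count torsion cosets in a general commutative group. We follow the interpolation method of \cite{AV09,Mar19,GM17}, but there are two new difficulties. A Galois element acting as $\lambda$ on the abelian part acts as $\lambda^2$ on the toric part, and it need not act as an endomorphism at all. Moreover, stabilizers of subvarieties need not be Galois stable. We handle the first by passing to a product that covers the group, and the second by viewing stabilizers as modules over orders in $\ZZ_2\times\ZZ_2$. Theorem~\ref{Main.C} uses R\'emond's theorem \cite{Rem03} twice: once to obtain a height gap, and once on the commutative pieces.

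\section{Preliminaries}

\subsection{Finite subgroups of algebraic groups}

\begin{notation}
Let $G$ be an algebraic group and $G_\aff$ its largest connected affine subgroup. Fix a maximal torus $T\subseteq G_\aff$.
\end{notation}

Recall that $G_\ant$ is connected, normal in $G$ and central in $G^\circ$, that $G/G_\ant$ is affine, and that $G^\circ=G_\ant G_\aff$. The torsion of $G_\ant$ is dense. Connected commutative algebraic groups are divisible, so surjections of commutative algebraic groups are surjective on torsion points. See \cite[\S2.1 and \S3]{SvS23} for these facts.

The next statement is a form of Jordan's theorem. Its analogue for compact Lie groups is classical.

\begin{prop}\label{Prop.Jordan}
There are finitely many closed subgroups $H_i\subseteq G$, with $H_i^\circ=G_\ant T_i$ for subtori $T_i\subseteq T$, such that every finite subgroup of $G$ is $G^\circ$-conjugate to a subgroup of some $H_i$.
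\end{prop}

\begin{proof}
The image of $T$ is a maximal torus of $G/G_\ant$. The preimage in $G$ of any of its subtori has the form $G_\ant T_i$. We may thus replace $G$ by $G/G_\ant$ and assume $G\subseteq\GL_m$.

For a diagonalizable subgroup $M\subseteq \GL_m$, let $Z_M$ be the torus of all elements that act by a scalar on each weight space of $M$. It is the intersection of $\GL_m$ with a linear space of matrices. By B\'ezout's inequality, $G\cap Z_M$ has at most $\deg G$ components.

Let $\Delta\subseteq G$ be a finite subgroup. By Jordan's theorem it has a normal abelian subgroup $\Delta_0$ of index at most $J(m)$. The torus $S=(G\cap Z_{\Delta_0})^\circ$ is normalized by $\Delta$. Since $\Delta_0\subseteq G\cap Z_{\Delta_0}$, we have $|\Delta S/S|\leq J(m)\deg G$. Moreover $S\subseteq Z_S\subseteq Z_{\Delta_0}$, so $S=(G\cap Z_S)^\circ$. After conjugation by $G^\circ$ we have $S\subseteq T$. The weight spaces of $S$ are then sums of weight spaces of $T$. This leaves finitely many possibilities for $Z_S$, and hence for $S$.

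Fix $S$ and put $N=N_G(S)/S$. For a finite group $Q$, every $N^\circ$-orbit in $\operatorname{Hom}(Q,N)$ is open, because $H^1(Q,\Lie N)=0$ \cite{Wei64}. So there are finitely many orbits. As $|\Delta S/S|$ is bounded, the groups $\Delta S$ fall into finitely many classes under $N_G(S)^\circ\subseteq G^\circ$.
\end{proof}

Let $\Gamma$ be the free group on $n$ letters. For $w\in\Gamma$ and $x\in G^n$, let $w(x)\in G$ be the value of $w$ at $x$.

\begin{notation}\label{Not.phi}
Let $D\subseteq G$ be a connected commutative closed subgroup, normalized by a torsion tuple $t$. Choose generators $w_1,\dots,w_r$ of the finite index subgroup $\Gamma'=\{w\in\Gamma\mid w(t)=1\}$, and put
\[
\phi\colon D^n\to D^r,\quad s\mapsto (w_j(st))_j,\qquad B=\{(d\,t_id^{-1}t_i^{-1})_i\mid d\in D\}.
\]
Then $B$ is a connected closed subgroup of $D^n$, and $Bst$ is the set of $D$-conjugates of $st$.
\end{notation}

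\begin{lemma}\label{Lem.cocycle}
The map $\phi$ is a homomorphism, $(\ker\phi)^\circ=B$, and $(D^nt)_\tor=B\,(D^n)_\tor\,t$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $D$ through $t$, and write $w(st)=c_s(w)w(t)$. Then $s\mapsto c_s$ is an isomorphism from $D^n$ onto the group of cocycles $Z^1(\Gamma,D)$, and $B$ corresponds to the coboundaries. So $\phi$ is a homomorphism with kernel $Z^1(\Gamma/\Gamma',D)$. The algebraic group $\ker\phi/B=H^1(\Gamma/\Gamma',D)$ is killed by $[\Gamma:\Gamma']$, hence finite. Finally, $st$ is a torsion tuple if and only if $\phi(s)$ is torsion, that is, if and only if $s$ is torsion modulo $B$. We conclude by the divisibility of $B$.
\end{proof}

\begin{corollary}\label{Cor.cover}
There are finitely many pairs $(D_j,t_j)$, where $D_j=G_\ant T_j$ for a subtorus $T_j\subseteq T$ and $t_j$ is a torsion tuple normalizing $D_j$, such that
\[
(G^n)_\tor=\bigcup_j C\big((D_j^n)_\tor\,t_j\big).
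\]
\end{corollary}

\begin{proof}
Take the $H_i$ of Proposition~\ref{Prop.Jordan}. Choose a torsion tuple in each component of each $H_i^n$ that contains one, and apply Lemma~\ref{Lem.cocycle}.
\end{proof}

\subsection{Degrees and interpolation}

Varieties in this subsection come with a locally closed embedding in a projective space. The degree is the sum of the degrees of the closures of the irreducible components.

\begin{lemma}\label{Lem.pullback}
Let $f\colon Y\times B\to Y'$ be a morphism, with $Y$ and $B$ irreducible. There is $c$ such that, for all $b\in B$ and all closed $X\subseteq Y'$ defined in degree $\delta$, the set $f(\cdot,b)^{-1}(X)$ is defined in degree $c\delta$ and has degree at most $c\deg X$.
\end{lemma}

\begin{proof}
Cover $Y\times B$ by finitely many non-empty open sets, on each of which $f$ is given by a tuple $f_i$ of bihomogeneous forms. By irreducibility, at every point $f_i$ either vanishes or represents $f$. So the preimage is cut out by the forms $g(f_i(\cdot,b))$, where $g$ runs over the equations of $X$. For the degree, intersect the graph of $f(\cdot,b)$, which has bounded degree, with $Y\times X$, and use B\'ezout's inequality.
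\end{proof}

Let $V\subseteq\PP^N$ be closed of pure dimension $d$, with Hilbert function $\HH(V,\nu)$. Chardin \cite{Cha89} proved that
\begin{equation}\label{Eq.upper}
\HH(V,\nu)\leq\binom{\nu+d}{d}\deg V .
\end{equation}
Suppose that $V$ is a union of irreducible components of a set defined in degree $\delta$. Then Chardin and Philippon \cite[Corollaire~3]{CP99} (see also \cite[\S2.2]{Mar19}) give
\begin{equation}\label{Eq.lower}
\HH(V,\nu)\geq\binom{\nu+d-m}{d}\deg V\qquad\text{for }\nu>m=(N-d)(\delta-1).
\end{equation}

\begin{lemma}\label{Lem.separate}
Given $N$ and $c\geq1$, there is $c'$ with the following property. Let $V\neq V'$ be irreducible closed subsets of $\PP^N$ of the same dimension, with $\deg V'\leq c\deg V$. Assume that each is an irreducible component of some set defined in degree $\delta$. Then some form of degree at most $c'\delta$ vanishes on $V'$ but not on $V$.
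\end{lemma}

\begin{proof}
Let $d=\dim V$. Fix an integer $l>\max(4N,2\cdot8^Nc)$, put $\nu=l\delta$, and let $Y$ be the zero set of all forms of degree $\nu$ that vanish on $V'$. Then $V'$ is a component of $Y$. We may assume $V\subseteq Y$, and we claim that $V$ is also a component of $Y$.

Otherwise $V\subsetneq U\subseteq Y$ with $U$ closed and irreducible. Some form of degree $\delta$ vanishes on $V$ but not on $U$. Multiplication by it gives $\HH(U,\mu)-\HH(U,\mu-\delta)\geq\HH(V,\mu)$. Sum this over $\mu=i\delta$ with $l/2\leq i\leq l$. By \eqref{Eq.upper} and \eqref{Eq.lower},
\[
c\deg V\,\frac{(2\nu)^d}{d!}\geq\HH(V',\nu)\geq\HH(U,\nu)\geq\frac l2\,\deg V\,\frac{(\nu/4)^d}{d!}.
\]
This contradicts the choice of $l$ and proves the claim.

Hence \eqref{Eq.lower} applies to $V\cup V'$, with $\nu$ in place of $\delta$. As $\deg(V\cup V')\geq(1+1/c)\deg V'$, we get $\HH(V\cup V',c'\delta)>\HH(V',c'\delta)$ for an integer $c'$ depending only on $N$ and $c$.
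\end{proof}

The following lemma is an abstract form of the double induction of Amoroso and Viada \cite{AV09}.

\begin{lemma}\label{Lem.count}
Let $Y$ be irreducible of dimension $e$, let $\Sigma\subseteq Y$, and let $\mathcal T$ be a class of irreducible closed subsets of $Y$. Assume that there is an integer $c\geq1$ such that, for every $\delta$ and every irreducible component $V\notin\mathcal T$ of a set defined in degree $\delta$, some form of degree at most $c\delta$ vanishes on $V\cap\Sigma$ but not on $V$.

Then there is $c'$ such that, for every $X\subseteq Y$ defined in degree $\delta$, the set $X\cap\Sigma$ is covered by at most $c'\delta^e$ members of $\mathcal T$ contained in $X$.
\end{lemma}

\begin{proof}
Let $W\subseteq Y$ be closed and irreducible, and suppose that no $V\in\mathcal T$ satisfies $W\subseteq V\subseteq X$. We claim that some form of degree at most $c^{e+1}\delta$ vanishes on $W\cap X\cap\Sigma$ but not on $W$.

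If $W\not\subseteq X$, take an equation of $X$. So let $W\subseteq X$, and assume the claim is false. We construct $X=X_0\supseteq\dots\supseteq X_{e+1}\supseteq W$ such that $X_i$ is defined in degree $c^i\delta$ and its components containing $W$ have dimension at most $e-i$. For $i=e+1$ this is absurd. Given $X_i$ with $i\leq e$, no component $V\supseteq W$ of $X_i$ lies in $\mathcal T$. So the hypothesis gives a form $f_V$ of degree at most $c^{i+1}\delta$. It vanishes on $W\cap\Sigma$, hence on $W$. Let $X_{i+1}$ be the common zero set in $X_i$ of these $f_V$. Each of its components containing $W$ is strictly contained in one of the $V$. This proves the claim.

Now start with $W=Y$. If $W$ lies in a member of $\mathcal T$ contained in $X$, record that member and stop. Otherwise cut $W$ by the form of the claim, and repeat with each component. The varieties reached after $i$ cuts have dimension $e-i$ and total degree at most $(c^{e+1}\delta)^i\deg Y$. So at most $(e+1)(c^{e+1}\delta)^e\deg Y$ members are recorded, and they cover $X\cap\Sigma$.
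\end{proof}

\section{Manin-Mumford theorem for torsion tuples}

\begin{proof}[Proof of Theorem~\ref{Main.A}]
We use throughout that $\overline{C(Y)}=\overline{C(\overline Y)}$ for every $Y\subseteq G^n$.

(1): Take $(D_j,t_j)$ as in Corollary~\ref{Cor.cover}, and let $Y_j$ be the set of $s\in(D_j^n)_\tor$ with $st_j\in C(X)$. Then $C(X_\tor)=\bigcup_jC(Y_jt_j)$. By Theorem~\ref{Thm.Hindry}, $\overline{Y_j}$ is a finite union of torsion cosets $Su$, with $u$ torsion. Each pair $(S,ut_j)$ is special by Lemma~\ref{Lem.cocycle}. The set $\overline{C(X)}=\overline{C(X_\tor)}$ is the union of the corresponding special subvarieties.

(2): Since $\overline{C(X)}$ is irreducible, one implication follows from (1). Conversely, let $\overline{C(X)}=\overline{C(St)}$ be special, and let $U\subseteq X$ be open and non-empty. The set $C(U)$ is constructible and dense in $\overline{C(St)}$. So it meets the dense subset $C(S_\tor t)$, which consists of torsion tuples. Hence $U$ contains a torsion tuple.

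(3): Let $t$ have order $N$, and take $\phi(s)=(st)^N=\prod_{i=0}^{N-1}t^ist^{-i}$ in Notation~\ref{Not.phi}. This element commutes with $st$ and with $s$, hence with $t$. It is congruent to $s^N$ modulo $B$. So $BS=B\phi(S)$, and $C(St)=C(\phi(S)t)$.
\end{proof}

\section{The number of special subvarieties}

Theorem~\ref{Main.B} will be deduced from the following statement.

\begin{theorem}\label{Thm.comm}
Let $D$ be a connected commutative algebraic group with maximal torus $T$, and let $F\subseteq D$ be a connected closed subgroup with $D=F+T$. There is $c$ such that, for every $X\subseteq D$ defined in degree $\delta$, the set $X_\tor$ is covered by at most $c\,\delta^{\dim F+\dim T}$ torsion cosets contained in $X$.
\end{theorem}

\begin{notation}
Until the end of its proof we write the group law additively. Put $E=F\times T$, and let $p\colon E\to D$ be the sum map. Let $T_F\subseteq T$ be the maximal torus of $F$. Fix an embedding of $E$ in a projective space, and a finitely generated field $K\subseteq\kk$ over which all these data are defined and the tori are split.
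\end{notation}

\subsection{Two Galois elements}

We use the following theorem of Serre \cite[Th\'eor\`eme~3]{Win02}. For an abelian variety over a number field there is $c\geq1$ such that the image of the Galois group on the torsion contains every homothety in $(\hat\ZZ^\times)^c$. The same holds over $K$. Indeed, spread the abelian variety out over a normal variety with function field $K$. The Galois image of a closed fibre is then a subgroup of that of the generic fibre.

\begin{lemma}\label{Lem.Galois}
There are $\sigma,\theta\in\Gal(\overline K/K)$ and integers $\lambda,\mu\geq2$, with $\lambda$ a power of $2$ and $\mu\equiv1\bmod 8$, such that:
\begin{enumerate}[leftmargin=*, label=\alph*)]
\item $\theta^{2^j}\to1$ as $j\to\infty$, and $\theta$ fixes the points of odd order of $E$. It acts as $\mu$ on $(F/T_F)[2^\infty]$ and as $\mu^2$ on $T[2^\infty]$.
\item $\sigma$ fixes $E[2^\infty]$. It acts as $\lambda$ on the points of odd order of $F/T_F$ and as $\lambda^2$ on those of $T$.
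\end{enumerate}
\end{lemma}

\begin{proof}
The torsion of $F/T_F$ is isomorphic, as a Galois module, to that of its maximal abelian quotient $A$. Apply Serre's theorem to the product of $A$ with an elliptic curve, and take $c$ even. By the Weil pairing on the curve, an element acting as a homothety acts on roots of unity by its square.

Put $\mu=3^c$. Choose $\theta_0$ and $\sigma_0$ acting as $(\mu,1)$ and $(1,2^c)$ in $\ZZ_2^\times\times\prod_{\ell\neq2}\ZZ_\ell^\times$. Let $\theta$ be the pro-$2$ component of $\theta_0$. It gives the same homothety as $\theta_0$. For odd $N$ it is trivial on $T_F[N]$ and on $F[N]/T_F[N]$. So its order on $F[N]$ is both odd and a power of $2$. This proves a).

On $F[2^\infty]$ we have $\sigma_0=1+\kappa$ for a homomorphism $\kappa\colon(F/T_F)[2^\infty]\to T_F[2^\infty]$. Hence $\theta\sigma_0\theta^{-1}=1+\mu\kappa=\sigma_0^\mu$ on this group. So $\sigma=\sigma_0^\mu\theta\sigma_0^{-1}\theta^{-1}$ satisfies b), with $\lambda=2^{c(\mu-1)}$.
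\end{proof}

Extend $\sigma$ and $\theta$ to $\kk$. As in \cite{Hru01,PR04}, we now lift the torsion to a larger group on which the Galois action is algebraic. Consider the isogenies $\Phi=(\lambda,\lambda^2)$ and $\Psi=(\mu,\mu^2)$ of $E=F\times T$, and the groups
\[
\Sigma_2=\{P\in E[2^\infty]\mid\theta P=\Psi P\},\qquad
\Sigma'=\{P\in E\text{ of odd order}\mid\sigma P=\Phi P\}.
\]
Put $\Sigma=\Sigma_2\oplus\Sigma'$.

\begin{lemma}\label{Lem.lift}
We have $p(\Sigma)=D_\tor$.
\end{lemma}

\begin{proof}
We have $D_\tor=F_\tor+T_\tor$ and $0\times T_\tor\subseteq\Sigma$. Let $x\in F[2^\infty]$. Then $\theta x-\mu x$ lies in $T_F[2^\infty]$, so it equals $(\mu^2-\mu)u$ for some $u\in T_F[2^\infty]$. The point $(x-u,u)$ lies in $\Sigma_2$ and maps to $x$. Points of odd order are treated in the same way, using $\sigma$ and $\lambda$.
\end{proof}

\subsection{Invariant subvarieties}

Call an irreducible closed subset $V\subseteq E$ \emph{terminal} if $\overline{V_\tor}$ is a single torsion coset. For semi-abelian varieties the next lemma is contained in \cite{PR04}. In general $V$ itself need not be a coset, since cones in a vector group are invariant under $\Phi$.

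\begin{lemma}\label{Lem.invariant}
Let $V\subseteq E$ be closed and irreducible. If $\Phi^i(V)$ is a torsion translate of $V$ for some $i\geq1$, then $V$ is terminal.
\end{lemma}

\begin{proof}
We may replace $\lambda$ by $\lambda^i$. As $\Phi-1$ is an isogeny, a torsion translation reduces us to $\Phi(V)=V$. Let $U$ be the maximal vector subgroup of $E$, let $q\colon E\to E/U$ be the projection, and put $V_1=\overline{q(V)}$.

The identity component $S$ of $\Stab(V_1)$ is stable under $\Phi$, hence under $\Phi-\lambda$ and $\Phi-\lambda^2$. So it is the product of a subgroup of $F/U$ and a subgroup of $T$. Thus $(E/U)/S$ is the product of a semi-abelian variety and a torus, and $\Phi$ acts on it as $(\lambda,\lambda^2)$. The subvariety $W=V_1/S$ has finite stabilizer.

The standard compactification of a semi-abelian variety carries an ample divisor $D_\infty+L$, with $L$ nef, $[m]^*D_\infty\sim mD_\infty$ and $[m]^*L\sim m^2L$ \cite[\S1]{Hin88}. Taking the sum of these divisors for the two factors, we get an ample $H$ such that $(\Phi^j)^*H-\lambda^jH$ is nef for all $j$. By the projection formula, $\Phi^j\colon W\to W$ has degree at least $\lambda^{j\dim W}$. This degree equals $|\ker\Phi^j\cap\Stab(W)|$, which is bounded. So $W$ is a point. It is fixed by $\Phi$, hence torsion. Thus $V_1$ is a torsion translate of $S$.

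The closure $S'$ of the divisible group $q^{-1}(S)_\tor$ is connected. So the closure $Z$ of $q^{-1}(V_1)_\tor$ is a torsion coset $x+S'$. It satisfies $V_\tor\subseteq Z$, $q(Z)=V_1$ and $\Phi(Z)=Z$. It remains to show that $Z\subseteq V$.

As $\Phi-1$ is surjective on $S'$, we may choose $x$ with $\Phi x=x$. The points of odd order are dense in $S'$. Indeed, the quotient by their closure has no odd torsion, so it is a vector group with dense torsion, and hence trivial. Since $\lambda$ is a power of $2$, the periodic points of $\Phi$ are therefore dense in $Z$. So are the periodic points $P\in Z$ with $q(P)\in q(V)$, because $q(V)$ contains a dense open subset of $V_1$. For such $P$, the set $(V-P)\cap U$ is closed, non-empty, and stable under multiplication by a positive power of $\lambda$. It therefore contains $0$, which means $P\in V$.
\end{proof}

\begin{prop}\label{Prop.key}
There is $c$ such that, for every irreducible closed $V\subseteq E$ that is not terminal, $V\cap\Sigma$ is covered by at most $c$ sets of the form
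\[
\gamma V+\tau\qquad\text{or}\qquad\Phi^{-1}(\gamma V+\tau)\qquad(\gamma\in\Aut(\kk/K),\ \tau\in E),
\]
none of which contains $V$.
\end{prop}

The case distinction according to $2$-power torsion in the proof goes back to \cite{BS02,Mar19,GM17}.

\begin{proof}
If $V$ is not defined over $\overline K$, then some $\gamma\in\Aut(\kk/\overline K)$ moves it, and $V_\tor\subseteq\gamma V$. So assume that $V$ is defined over $\overline K$ and meets $\Sigma$.

Put $\theta_j=\theta^{2^j}$. For $P\in V\cap\Sigma$ let $j(P)$ be the least $j\geq0$ with $\theta_j(V-P)=V-P$. It exists because $\theta_j\to1$. The assertion is invariant under translation by $\Sigma$. So we may assume that $0\in V$ and that $m=j(0)$ is the minimum of the $j(P)$.

The group $\Sigma_2$ is the product of a subgroup of $F[2^\infty]$ and $T[2^\infty]$. It is therefore a module over $R=\ZZ_2\times\ZZ_2$, and $\theta$ acts on it as $\Psi\in R$. Put
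\[
R_i=\{(y,z)\in R\mid y\equiv z\bmod 2^i\},\qquad a=v_2(\mu-1)\geq3.
\]
The coordinates of $\Psi^{2^j}$ differ by a number of valuation $a+j$, so $\ZZ_2[\Psi^{2^j}]=R_{a+j}$. Since $\theta_mV=V$, the group $M=\Stab(V)\cap\Sigma_2$ is an $R_{a+m}$-module.

Let $P=P_2+P'\in V\cap\Sigma$, with $P_2\in\Sigma_2$ and $P'\in\Sigma'$, and let $j=j(P)\geq m$. As $\theta_j$ fixes both $V$ and $V-P$, we have
\begin{equation}\label{Eq.M}
(\Psi^{2^j}-1)P_2=\theta_jP-P\in M .
\end{equation}

\emph{Case $j\geq1$.} Put $\gamma=\theta_{j-1}$, $\psi=\Psi^{2^{j-1}}$ and $\tau=\gamma P-P=(\psi-1)P_2$. Then $P\in\gamma V-\tau$, and $\gamma V-\tau\neq V$ by the minimality of $j$. The element $u=\psi(\psi+1)/2$ is a unit of $R_{a+j-2}$, so $4u^{-1}\in R_{a+j}\subseteq R_{a+m}$. By \eqref{Eq.M} we have $(\psi+1)\tau\in M$, and hence
\[
8\gamma^{-1}\tau=4u^{-1}(\psi+1)\tau\in M .
\]
Thus $8\tau\in\Stab(\gamma V)$. Now $\gamma V$ equals $V$ if $j>m$, and $\theta_{m-1}V$ if $j=m$. A quotient of $E$ has at most $8^{2\dim E}$ points killed by $8$. So at most $2\cdot8^{2\dim E}$ sets $\gamma V-\tau$ occur.

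\emph{Case $j=0$.} Here $m=0$. In $R$ the element $\Psi-1$ divides $2^{a+1}$, and $2^aR\subseteq R_a$. So \eqref{Eq.M} gives $2^{2a+1}RP_2\subseteq M$. Put $\tau=(1-\Phi)P_2$. Then $\sigma P=P_2+\Phi P'=\Phi P+\tau$, and therefore
\[
P\in\Phi^{-1}(\sigma V-\tau),\qquad 2^{2a+1}\tau\in M=\sigma M\subseteq\Stab(\sigma V).
\]
Again only boundedly many such sets occur. If one of them contained $V$, then $\Phi(V)=\sigma V-\tau$. So $\Phi^i(V)$ would be a torsion translate of $\sigma^iV$ for every $i\geq1$. As $\sigma^iV=V$ for some $i\geq1$, Lemma~\ref{Lem.invariant} would show that $V$ is terminal.
\end{proof}

\subsection{The proof of the bounds}

\begin{proof}[Proof of Theorem~\ref{Thm.comm}]
Implied constants depend only on the fixed data. Let $V$ be a non-terminal component of a subset of $E$ defined in degree $\delta$. The sets of Proposition~\ref{Prop.key} have $O(1)$ irreducible components $V'$ in total. Each $V'$ differs from $V$ and has the same dimension. By Lemma~\ref{Lem.pullback}, and since $\Phi$ is finite and \'etale, each $V'$ has degree $O(\deg V)$ and is a component of a set defined in degree $O(\delta)$. The same holds for the closures in projective space. Multiplying the forms given by Lemma~\ref{Lem.separate}, we get a form of degree $O(\delta)$ that vanishes on $V\cap\Sigma$ but not on $V$.

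So Lemma~\ref{Lem.count} applies to $E$, $\Sigma$ and the class of terminal varieties. The set $p^{-1}(X)$ is defined in degree $O(\delta)$. Hence $p^{-1}(X)\cap\Sigma$ is covered by $O(\delta^{\dim E})$ terminal varieties $V\subseteq p^{-1}(X)$. The sets $p(\overline{V_\tor})$ are torsion cosets contained in $X$, and they cover $X_\tor$ by Lemma~\ref{Lem.lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main.B}]
Now $T$ is again a maximal torus of $G$.

(1): Take $(D_j,t_j)$ as in Corollary~\ref{Cor.cover}, and put $X_j=\{s\in D_j^n\mid st_j\in X\}$. Then $X_\tor=\bigcup_jC((X_j)_\tor t_j)$. By Lemma~\ref{Lem.pullback}, $X_j$ is defined in degree $O(\delta)$. Apply Theorem~\ref{Thm.comm} to $D_j^n$ with $F=G_\ant^n$. The maximal torus of $D_j^n$ has dimension at most $n\dim T$, and each torsion coset $Su\subseteq X_j$ gives a special pair $(S,ut_j)$.

(2): Put $D=G_\ant T$, $e=n\dim D$ and $Y=\overline{C(D^n)}$. By Rosenlicht's theorem \cite{Ros56}, some dense open $U=C(U)\subseteq Y$ has a geometric quotient by $G^\circ$. The non-empty open subset $U\cap D^n$ of $D^n$ contains a torsion point $s$. The conjugates of $s$ in $D^n$ have the same order as $s$, so there are finitely many of them. Thus $U\cap D^n\to U/G^\circ$ has a finite non-empty fibre, and $\dim U/G^\circ\geq e$. After shrinking $U$ there is an invariant dominant morphism $f\colon U\to\mathbb A^e$.

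Since $Y$ is special, $f(U_\tor)$ is dense. So for each $\nu\geq1$ there is $Z\subseteq f(U_\tor)$, with $|Z|=\binom{\nu+e}{e}$, such that restriction from polynomials of degree at most $\nu$ to functions on $Z$ is bijective. The Lagrange polynomials $\ell_z$, $z\in Z$, have sum $1$. Hence $Z$ is the zero set of the polynomials $(y_i-z_i)\ell_z(y)$, which have degree at most $\nu+1$.

The set $X=(Y\setminus U)\cup f^{-1}(Z)$ is closed and satisfies $X=C(X)$. It is cut out in $Y$ by the products of the equations of $Y\setminus U$ with those of $f^{-1}(Z)$ in $U$. So it is defined in degree $O(\nu)$ by Lemma~\ref{Lem.pullback}. Each fibre $f^{-1}(z)$, $z\in Z$, contains a torsion tuple, and an irreducible subset of $X$ meets at most one of these fibres. Thus $\overline{X_\tor}$ has at least $\nu^e/e!$ components. For bounded $\delta$ one may take $X=G^n$.
\end{proof}

\section{Heights and Mordell-Lang plus Bogomolov}\label{Sect.heights}

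In this section $\kk=\Qbar$. On a semi-abelian variety $A$ put $\|s\|=\hat h_\ell(s)+\hat h_q(s)^{1/2}$, where $\hat h_\ell$ and $\hat h_q$ are the linear and quadratic parts of a canonical height \cite[\S6]{SvS23}. This is a norm on $A\otimes\mathbb Q$, and homomorphisms are Lipschitz for such norms; see \cite[\S3]{Poo99} and \cite[\S3]{Rem03}. A subgroup $\Lambda\subseteq A$ is \emph{saturated} if $A/\Lambda$ is torsion-free. In that case $\|s\|_\Lambda=\inf_{u\in\Lambda}\|su\|$ is a seminorm.

\begin{theorem}[{R\'emond, \cite[Th\'eor\`eme~1.1]{Rem03}; cf.~\cite[Conjecture~1, Lemma~14]{Poo99}}]\label{Thm.Remond}
Let $\Lambda\subseteq A$ be saturated of finite rank, and let $Y\subseteq A$ be closed and irreducible. If the points $y\in Y$ with $\|y\|_\Lambda<\epsilon$ are dense in $Y$ for every $\epsilon>0$, then $Y$ is a translate of a connected closed subgroup by a point of $\Lambda$.
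\end{theorem}

\subsection{A relative height gap}

When $\Lambda_0$ is the group of roots of unity, the next proposition is a form of Breuillard's height gap theorem \cite{Bre11}. His proof also uses small points on tori, and another proof is in \cite{CHL21}. The qualitative fact that not all the eigenvalues lie in $\Lambda_0$ can be obtained from the generic elements of Prasad and Rapinchuk \cite{PrR03}.

\begin{prop}\label{Prop.gap}
Let $m,n\geq1$, and let $\Lambda_0\subseteq\GG_m$ be saturated of finite rank. There are $\epsilon>0$ and $N$ with the following property. If $x\in\GL_m^n$ generates a group that is not virtually solvable, then for some word $w$ of length at most $N$, the matrix $w(x)$ has an eigenvalue $\alpha$ with $\|\alpha\|_{\Lambda_0}\geq\epsilon$.
\end{prop}

\begin{proof}
Let $H$ be the closure of the group generated by $x$, and let $\mathfrak l\neq0$ be the quotient of $\Lie H$ by its radical. There are finitely many possibilities for $\mathfrak l$. The eigenvalues of $h\in H$ on $\mathfrak l$ are quotients of two eigenvalues of $h$. The words $w$ for which $w(x)$ maps into $\Aut(\mathfrak l)^\circ$ form a subgroup of $\Gamma$ of bounded index, hence one of finitely many. Its image is dense in $\Aut(\mathfrak l)^\circ$. Choose generators of each of these subgroups. After changing $m$ and $n$, it then suffices to treat tuples that generate a dense subgroup of a fixed connected semisimple group $1\neq L\subseteq\GL_m$.

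Let $\chi\colon L^2\to(\GG_m^m/\mathfrak S_m)^{2m+1}$ send $(a,b)$ to the spectra of $ab^j$ for $0\leq j\leq2m$. Let $Y\subseteq\GG_m^{m(2m+1)}$ be the preimage of $\overline{\chi(L^2)}$. We claim that no component of $Y$ is a coset.

The group $\mathfrak S_m^{2m+1}$ permutes the components transitively and fixes $1\in Y$. So if one component is a coset, they are all subtori, and $Y$ is stable under the $m$-th power map. By the Cayley-Hamilton theorem for $b$, we have $\det(\tr(ab^{i+j}))_{0\leq i,j\leq m}=0$. This is an equation for $Y$, and stability gives
\begin{equation}\label{Eq.Hankel}
\det\big(\tr((ab^{i+j})^m)\big)_{0\leq i,j\leq m}=0\qquad\text{for all }a,b\in L.
\end{equation}
Let $a$ and $b$ be the images of $\begin{psmallmatrix}2&1\\1&1\end{psmallmatrix}$ and $\begin{psmallmatrix}2&0\\0&1/2\end{psmallmatrix}$ under a non-trivial homomorphism $\SL_2\to L$. Decompose $\kk^m$ into symmetric powers of $\kk^2$, with their monomial bases. On each summand $a$ has positive rational entries, and $b$ is diagonal with positive rational diagonal entries. On some summand $b$ is not scalar. Expanding the trace gives
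\[
\tr((ab^j)^m)=\sum_\beta c_\beta\beta^j ,
\]
where the $c_\beta>0$ are independent of $j$, and $\beta$ runs over at least $m+1$ distinct positive rationals. The matrix in \eqref{Eq.Hankel} is therefore positive definite. This contradiction proves the claim.

By Theorem~\ref{Thm.Remond} there are $\epsilon>0$ and a closed $Z\subsetneq L^2$ such that, for $(a,b)\notin Z$, one of the $ab^j$ with $0\leq j\leq 2m$ has an eigenvalue $\alpha$ with $\|\alpha\|_{\Lambda_0}\geq\epsilon$. It remains to escape from $Z$, as in \cite{EMO05}. The closed sets
\[
Z_l=\{x\in L^n\mid (v(x),w(x))\in Z\text{ for all words $v,w$ of length at most }l\}
\]
decrease, so they are constant from some $l$ on. For this $l$, no element of $Z_l$ generates a dense subgroup of $L$. Take $N=(2m+1)l$.
\end{proof}

\subsection{Tuples of small height}

\begin{notation}
Assume that $G_\aff$ is reductive, so that $\hat S=G_\ant T$ is semi-abelian. Let $W$ be the Weyl group. By averaging we make $\|\cdot\|$ invariant under $W$. Let $\Lambda\subseteq\hat S$ be saturated, $W$-stable and of finite rank.
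\end{notation}

We recall the following from \cite[\S2]{SvS23}. There is a conjugation invariant morphism $\pi\colon G^\circ\to\hat S/W$ extending the quotient map on $\hat S$, and the semisimple part of $g\in G^\circ$ is conjugate to every $s\in\hat S$ with $\pi(s)=\pi(g)$. The identity component $Z$ of the centre of $G^\circ$ lies in $\hat S$. The commutator subgroup $G'$ of $G^\circ$ is semisimple, and $G'\to G^\circ/Z$ is an isogeny.

\begin{definition}
Let $e=[G:G^\circ]$. For $g\in G$ put $h_\Lambda(g)=\|s\|_\Lambda/e$, where $s\in\hat S$ and $\pi(s)=\pi(g^e)$. For $x\in G^n$ put
\[
\hat h_\Lambda(x)=\sup_{1\neq w\in\Gamma}\frac{h_\Lambda(w(x))}{\operatorname{length}(w)}.
\]
\end{definition}

We have $h_\Lambda(g^i)=|i|\,h_\Lambda(g)$, and $h_\Lambda=\|\cdot\|_\Lambda$ on $\hat S$. As $\pi$ is an invariant morphism, $\hat h_\Lambda$ is constant on each $\overline{C(x)}$.

\begin{proof}[Proof of Theorem~\ref{Main.C}]
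Embed the affine group $\bar G=G/Z$ in some $\GL_m$. Let $\Lambda_0$ be the saturation of the group generated by the values on $\Lambda$ of the weights of $\hat S$ in $\kk^m$. There is $c$ such that, for all $g\in G$, the eigenvalues $\alpha$ of the image of $g$ satisfy $\|\alpha\|_{\Lambda_0}\leq c\,h_\Lambda(g)$.

Let $x\in X$ with $\hat h_\Lambda(x)<\epsilon$. We may replace $x$ by a point of a closed $G'$-orbit in the closure of its $G'$-orbit. This orbit lies in $(G')^nx$, which maps to $\bar G^n$ by a finite morphism. So the image $\bar x$ of $x$ has a closed orbit under $\bar G$. By Richardson's theorem \cite[Theorem~3.6]{Ric88} (see \cite[\S6]{BMR05} for non-connected groups), the closure $H$ of the group generated by $\bar x$ is then reductive. If $\epsilon$ is small, Proposition~\ref{Prop.gap} shows that $H^\circ$ is solvable, hence a torus.

Every algebraic group has a finite subgroup meeting all of its components \cite[Theorem~1.1]{Bri15}. Let $\Delta$ be such a subgroup of $H$. The finite groups $H^\circ[j!]\Delta$ increase, and their union is dense in $H$. Let $H_i$ be the groups of Proposition~\ref{Prop.Jordan} for $\bar G$. The sets of pairs $(i,g)$ with $g\in\bar G^\circ$ and $gH^\circ[j!]\Delta g^{-1}\subseteq H_i$ are closed, non-empty and decreasing in $j$. Hence $H$ is $\bar G^\circ$-conjugate to a subgroup of some $H_i$. The preimage of $H_i$ in $G$ has its identity component $D$ inside $\hat S$, and it too has a finite subgroup meeting all components. So after conjugation $x\in D^nt$, where $(D,t)$ belongs to a finite list, independent of $x$, of pairs as in Notation~\ref{Not.phi}.

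Fix such a pair. The closure of
\[
\{s\in D^n\mid st\in X,\ \hat h_\Lambda(st)<\epsilon\}
\]
is independent of $\epsilon$ for small $\epsilon$. Let $Y$ be one of its irreducible components. Then $Yt\subseteq X$, and it remains to show that $Yt$ has the required form. The coordinates of $\phi(s)$ are values at $st$ of fixed words. So Theorem~\ref{Thm.Remond} applies to $\overline{\phi(Y)}\subseteq\hat S^r$, and shows that it is a coset through a point of $\Lambda^r$. Now $Y$ is stable under $B$, which equals $(\ker\phi)^\circ$ by Lemma~\ref{Lem.cocycle}. Hence $\phi(Y)$ is closed, and $Y$ is a component of $\phi^{-1}(\phi(Y))$. Therefore $Y=Su$, with $S$ a connected closed subgroup and $\phi(u)\in\Lambda^r$.

The tuple $ut$ normalizes $D$, and $w(ut)\in D\cap\Lambda$ for all $w$ in the finite index subgroup $\Gamma'$. So $ut$ generates a finite group modulo $D$, and $\hat h_\Lambda(ut)=0$. If $\Lambda=\hat S_\tor$, then $\phi(u)$ is torsion, so $ut$ is a torsion tuple and $(S,ut)$ is special.
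\end{proof}

\begin{thebibliography}{BMR05}

\bibitem[AV09]{AV09} F.~Amoroso and E.~Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. \textbf{150} (2009), 407--442.

\bibitem[BMR05]{BMR05} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005), 177--218.

\bibitem[BS02]{BS02} F.~Beukers and C.~J. Smyth, \emph{Cyclotomic points on curves}, Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem[Bre11]{Bre11} E.~Breuillard, \emph{A height gap theorem for finite subsets of $\GL_d(\Qbar)$ and nonamenable subgroups}, Ann. of Math. \textbf{174} (2011), 1057--1110.

\bibitem[Bri15]{Bri15} M.~Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015), 135--153.

\bibitem[Cha89]{Cha89} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

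\bibitem[CP99]{CP99} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem[CHL21]{CHL21} L.~Chen, S.~Hurtado and H.~Lee, \emph{A height gap in $\GL_d(\Qbar)$ and almost laws}, arXiv:2110.15404.

\bibitem[EMO05]{EMO05} A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005), 1--30.

\bibitem[GM17]{GM17} A.~Galateau and C.~Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, arXiv:1710.04577.

\bibitem[HLY26]{HLY26} Z.~Han, W.~Luo and J.~Yu, \emph{Uniform Mordell--Lang conjecture for semiabelian varieties}, arXiv:2609.17233.

\bibitem[Hin88]{Hin88} M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[Hru01]{Hru01} E.~Hrushovski, \emph{The Manin-Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

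\bibitem[Mar19]{Mar19} C.~Mart\'inez, \emph{The number of maximal torsion cosets in subvarieties of tori}, J. Reine Angew. Math. \textbf{755} (2019), 103--126; arXiv:1509.05898.

\bibitem[PR04]{PR04} R.~Pink and D.~Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin-Mumford conjecture}, J. Algebraic Geom. \textbf{13} (2004), 771--798.

\bibitem[Poo99]{Poo99} B.~Poonen, \emph{Mordell-Lang plus Bogomolov}, Invent. Math. \textbf{137} (1999), 413--425.

\bibitem[PrR03]{PrR03} G.~Prasad and A.~S. Rapinchuk, \emph{Existence of irreducible $\mathbb R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. \textbf{10} (2003), 21--32.

\bibitem[Ray83]{Ray83} M.~Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, Arithmetic and geometry I, Progr. Math. 35, Birkh\"auser, 1983, 327--352.

\bibitem[R\'em03]{Rem03} G.~R\'emond, \emph{Approximation diophantienne sur les vari\'et\'es semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 191--212.

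\bibitem[Ric88]{Ric88} R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Ros56]{Ros56} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[SvS23]{SvS23} H.~Schmidt and I.~van Santen, \emph{On the Manin-Mumford theorem for algebraic groups}, arXiv:2305.10261.

\bibitem[Wei64]{Wei64} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964), 149--157.

\bibitem[Win02]{Win02} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}
\end{document}
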